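# Stabilization of parametrically driven discrete solitons by damping at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

We study bright solitons of the parametrically driven damped discrete nonlinear Schrödinger (PDDNLS) equation without assuming weak coupling. For every coupling, we prove that the onsite soliton of type I has a single critical damping. The soliton is exponentially stable above this value and unstable below it, and periodic solitons bifurcate there whenever it is positive. We bound the critical damping independently of the coupling. This proves that there is an interval of damping in which the soliton is stable at all couplings, a fact previously seen only numerically. For the intersite soliton of type I, we give an explicit coupling beyond which no damping can stabilize it. In an explicit range of driving we show that there is exactly one such threshold, which is a pitchfork point. Finally, the asymmetric solitons of type III and IV were reported to be always unstable. We show that for weak driving their pitchfork changes from subcritical to supercritical as the damping decreases, and that they can then be stable.

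## 1 Introduction

The subject of this paper is the lattice equation

$$
i\dot\phi_n=-\varepsilon\Delta\phi_n+\Lambda\phi_n+\gamma\overline{\phi}_n-i\alpha\phi_n-|\phi_n|^2\phi_n,\qquad n\in\mathbb Z. \tag{1}
$$

Here $\Delta\phi_n=\phi_{n+1}-2\phi_n+\phi_{n-1}$, and the positive constants $\varepsilon,\Lambda,\gamma,\alpha$ are the coupling, detuning, driving and damping. We write

$$
h=\sqrt{\gamma^2-\alpha^2},\qquad \Omega=\Lambda+h,
$$

and assume throughout that $0<h<\Lambda$. This includes the range $\alpha<\gamma<\Lambda$ of Ref. [1].

Without driving and damping, solitons can be continued from the anticontinuum limit $\varepsilon=0$ [2], and their stability for small $\varepsilon$ is known [3]. Onsite and intersite profiles have also been constructed variationally [4] and by bifurcation from the continuum [5]. For large $\varepsilon$, their stability depends on an exponentially small eigenvalue, which has been studied by exponential asymptotics [6] and multiprecision computation [7].

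Driving without damping can destabilize onsite solitons and stabilize intersite ones [8, 9]. With both terms present, Hennig [10] studied localized solutions, and Muda et al. [11] justified the equation as a reduction of a Klein–Gordon lattice.

The closest work is that of Syafwan, Susanto and Cox [1], who classified the fundamental solitons into onsite types I and II and intersite types I–IV. They used first-order expansions in $\varepsilon$ and computations at $\Lambda=1$, $\gamma=0.5$. They found that damping can stabilize type I, observed Hopf and pitchfork bifurcations, and concluded that all other types are unstable.

For the continuous equation, Barashenkov, Bogdan and Korobov [12] reduced the stability problem to an undamped one, and we use their reduction. Carreño-Navas [13] treated general powers and dimensions. Hu and Shen [14] recently obtained an explicit stability region on the line by a Schur complement estimate, and characterized the first instability for zero and small damping. These results use scaling, translation invariance or an explicit profile, none of which is available on the lattice.

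Our aim is to prove the stabilization of type I at arbitrary coupling (Results 1 and 2) and to correct the conclusion of [1] about types III and IV (Result 3). The main tools are two spectral bounds, (13) and (14), whose constants do not depend on the coupling.

Section 2 formulates the problem, and Sec. 3 derives the required properties of the profiles. Section 4 treats the solitons of types I and II. Section 5 treats the pitchfork bifurcation, and Sec. 6 concludes.

## 2 Analytical formulation

Put $\kappa=\alpha/\gamma$, $\theta_+=-\frac12\arcsin\kappa$ and $\theta_-=-\frac\pi2-\theta_+$, so that $\gamma e^{-2i\theta_\pm}=\pm h+i\alpha$. With $\phi=e^{i\theta_+}(\xi+i\zeta)$, Eq. (1) becomes

$$
\dot\xi=(-\varepsilon\Delta+\Lambda-h-|\phi|^2)\zeta,\qquad
\dot\zeta=-(-\varepsilon\Delta+\Lambda+h-|\phi|^2)\xi-2\alpha\zeta. \tag{2}
$$

We fix $\Lambda$ and regard $\varepsilon,h,\alpha$ as independent parameters.

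A soliton of type I is an equilibrium $(U,0)$ with

$$
-\varepsilon\Delta U+\Omega U-U^3=0, \tag{3}
$$

where $U$ is a *profile*. This means that $U$ is positive, nonincreasing for $n\ge0$, tends to zero, and satisfies either $U_{-n}=U_n$ (onsite) or $U_{-n-1}=U_n$ (intersite). The words symmetric and antisymmetric refer to the corresponding reflection. Type II is obtained by replacing $(\theta_+,h)$ with $(\theta_-,-h)$. Section 3.4 shows that these are the continuations to all $\varepsilon$ of the branches in [1].

The linearization of (2) involves

$$
\mathcal L_-=-\varepsilon\Delta+\Omega-U^2,\qquad \mathcal L_+=\mathcal L_--2U^2,\qquad M=(\mathcal L_--2h)\mathcal L_+ .
$$

Eliminating $\zeta$, we see that $\lambda\ne-2\alpha$ belongs to the spectrum of the linearization exactly when

$$
\lambda^2+2\alpha\lambda+\nu=0\quad\text{for some }\nu\in\operatorname{spec}M. \tag{4}
$$

Both roots have negative real part if and only if

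$$
(\operatorname{Im}\nu)^2<4\alpha^2\operatorname{Re}\nu. \tag{5}
$$

The reverse strict inequality gives a root with positive real part.

Below, *stable* means exponentially asymptotically stable in $\ell^2$ for the nonlinear equation, and *unstable* means Lyapunov unstable. Since (2) is an analytic differential equation on $\ell^2$, an equilibrium is stable if its spectrum lies in the open left half-plane. It is unstable if its spectrum meets the open right half-plane [15].

## 3 Analysis of the profiles

Set $u=U/\sqrt\varepsilon$, $\omega=\Omega/\varepsilon$, $L_\pm=\mathcal L_\pm/\varepsilon$ and $c=2+\omega$. Then (3) reads

$$
u_{n+1}+u_{n-1}=\sigma_nu_n,\qquad \sigma_n=c-u_n^2 .
$$

Until Sec. 3.4, $u$ is any profile.

### 3.1 Ratios of neighbouring amplitudes

To the bond joining sites $n$ and $n+1$ we attach

$$
X=u_n^2,\quad Y=u_{n+1}^2,\quad P=u_nu_{n+1},\quad r=\frac{u_{n+1}}{u_n},\quad \tau=r+\frac1r,\quad q=c-\tau .
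$$

We usually omit the index $n$, and a subscript $+$ denotes the next bond. In this subsection $n\ge0$.

The quantity $W_n=u_n^2-u_{n-1}u_{n+1}$ satisfies $W_n-W_{n+1}=P(X-Y)$. Hence

$$
W_n=\sum_{m\ge n}\frac{X_m^2-Y_m^2}{\tau_m}>0. \tag{6}
$$

It follows that $r_n<r_{n-1}$, so $r_n<1$ and $\tau_n$ increases. Also $1/r<\sigma_{n+1}<c$. Define

$$
A=r-r_+=Y-q=\frac{W_{n+1}}P,\qquad D=\frac1r-\frac1{r_{n-1}}=X-q,\qquad B=r^2D,\qquad Z=q-B .
$$

Direct substitution gives

$$
Z=r^2q-A=r(rY-\tau A)=r(q\tau-P),\qquad r^2B-A=(1-r^2)Z,\qquad B-r^2A=(1-r^2)Y. \tag{7}
$$

By (6), $W_{n+1}\le Y^2/\tau$, which means $Z\ge0$. Thus $q>0$ and $\tau<c$. Then (6) also gives $W_n\ge X^2/c$, so $rY\le cA$ and $Z\le rqA$. Using $u_{n-1}\ge u_{n+1}$ for the first inequality below, we obtain

$$
B\le r(1-r^2),\qquad A\le r^2B,\qquad B\le q<Y\le r,\qquad q\sigma_{n+1}\le P\le q\tau\le2\omega. \tag{8}
$$

The last inequality follows from $2\omega-q\tau=(\tau-2)(2-q)$.

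We need the sharper estimate

$$
Z\le\frac{A^2}{2r^3}\le\frac{AB}{2r}. \tag{9}
$$

To prove it, note that $B_+=r_+A/r$ and $q_+=q+A-A/(rr_+)$. These give

$$
Z=r^2Z_++(1/r_+-r)A^2 .
$$

The ratio $k=Z/A^2$ is bounded by $c$, and $A_+\le r_+^2B_+$ implies $k\le r_+^6k_++1/r_+-r$. We claim that

$$
\tfrac12r_+^3+1/r_+-r\le\tfrac12r^{-3}.
$$

With $x=r^2$ and $s=r_+/r$, the claim is equivalent to $2x(1-s)(1+1/s)\le1-xs+(xs)^2$. By (8), $1-s\le x(1-x)\le\frac14$. The left side is therefore at most $2\cdot\frac4{27}\cdot\frac73<\frac34$, while the right side is at least $\frac34$. Consequently

$$
k-\tfrac12r^{-3}\le r_+^6\left(k_+-\tfrac12r_+^{-3}\right),
$$

and iteration to infinity proves (9).

We record three consequences. First, put

$$
J=A+D-P=q(\tau-2)(\tau+1)-(\tau-1)Z/r .
$$

On every bond except the onsite bond $n=0$, we have $u_{n-1}\ge u_n$, and hence $B\le r(1-r)$. Since $Z/r\le qB/2$ and $r(\tau-1)\le1$, these bonds satisfy

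$$
J\ge q\left[3(1-r)^2-\tfrac12(1-r)\right]\ge-\frac q{48},\qquad J\ge0\ \text{ if } r\le\tfrac56. \tag{10}
$$

Here $q\le\min(1,\omega)$.

Second, for $n\ge1$ we have $\sigma_n\ge\tau_0-A_0\ge\sigma_*(r_0)$, where

$$
\sigma_*(r)=1/r+r-r^3+r^5 .
$$

This function is convex on $(0,1]$ and decreasing on $(0,\frac34]$, with $\sigma_*(\frac23)>2$ and $\sigma_*(\frac34)>1.898$. Its tangent at $0.85$ shows that $\sigma_*>1.85$ on $[\frac34,1]$.

Third, for an intersite profile, the bound $W_0\ge u_0^4/c$ gives $r_0\le1/(1+\omega)$.

### 3.2 The operator $L_-$

We use a discrete form of the factorization employed in [16]. Write $L_-=R^*R$, where

$$
(Rp)_n=\sqrt{P_n}\,(p_{n+1}/u_{n+1}-p_n/u_n).
$$

In terms of $F=\sqrt P\,y$, the operator $T=RR^*$ acts by

$$
(Ty)_n=\sqrt{P_n}\left[\frac{F_n-F_{n-1}}{u_n^2}+\frac{F_n-F_{n+1}}{u_{n+1}^2}\right]. \tag{11}
$$

Symmetric $p$ correspond to antisymmetric $y$. The latter are described by the bonds $n\ge0$, with $y_{-1}=-y_0$ (onsite) or $y_{-1}=0$ (intersite).

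Since $T$ is tridiagonal with negative off-diagonal entries, the arithmetic–geometric mean inequality gives $T\ge\operatorname{diag}(Ty/y)$ for every positive sequence $y$. This holds on the line and on the half-line.

The antisymmetric choices $F=u_n-u_{n+1}$ and $F=X-Y$ give, respectively,

$$
Ty/y=\omega+P,\qquad Ty/y=P(\sigma_n+\sigma_{n+1})-2q .
$$

Hence, on antisymmetric $y$, the operator $K=T-P$ satisfies

$$
K\ge\omega,\qquad K\ge P\left(\sigma_n+\sigma_{n+1}-1-2/\sigma_{n+1}\right). \tag{12}
$$

Next take $F=P/(u_n+u_{n+1})$ on the whole line. For $n\ge0$, the inequality $(1-t)^{-1}\ge1+t+t^2$ on $[0,1)$ gives

$$
\frac{Ty}y=\frac{1+r}{r(1+r-A)}+\frac{r(1+r)}{1+r-rD}-2
\ge\omega+\frac1r\left[\frac{A^2+B^2}{(1+r)^2}-Z\right]\ge\omega .
$$

The last step uses (9), $B\ge A/r^2$ and $2(1+r^4)\ge r(1+r)^2$. By reflection, only the central bond of an intersite profile remains. There

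$$
Ty/y=\frac{2(1-r_0)}{1+r_0}\ge\frac{2\omega}{2+\omega}.
$$

Thus $T$ is invertible, and $R^*$ maps onto $u^\perp$. Since $T$ and $L_-$ have the same nonzero spectrum, we conclude that on $u^\perp$

$$
L_-\ge\begin{cases}\omega&\text{(onsite, or intersite and symmetric)},\\[2pt] 2\omega/(2+\omega)&\text{(intersite and antisymmetric)}.\end{cases} \tag{13}
$$

### 3.3 The operator $L_+$ on symmetric sequences

We now prove that, for both profiles and every $\omega>0$,

$$
\langle L_+p,p\rangle\ge\frac{\omega^2}{10}\langle L_-^{-1}p,p\rangle\qquad\text{for symmetric }p\perp u. \tag{14}
$$

Write $p=R^*y$. Then $u_np_n=F_{n-1}-F_n$, $\langle L_-p,p\rangle=\|Ty\|^2$ and $\langle L_-^{-1}p,p\rangle=\|y\|^2$. Summation by parts in (11) gives

$$
S:=\|Ty\|^2-\|Ky\|^2=2\langle Ky,Py\rangle+\|Py\|^2=\sum\sigma_n(F_n-F_{n-1})^2+\sum J_nF_n^2 .
$$

Therefore, for any $\eta\ge0$,

$$
\langle L_+p,p\rangle=\|Ky\|^2-\eta S+\sum\big[(1+\eta)\sigma_n-2\big](F_n-F_{n-1})^2+(1+\eta)\sum J_nF_n^2 .
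$$

From now on we halve all forms, so that bond sums run over $n\ge0$, and we write $r=r_0$. Choose $\eta,j\ge0$ such that $(1+\eta)\sigma_n\ge2$ and $J_n\ge-j\omega$ for $n\ge1$. Then

$$
\langle L_+p,p\rangle\ge\|Ky\|^2-\Gamma F_0^2-\eta S-(1+\eta)j\omega\|F\|^2, \tag{15}
$$

where

$$
\begin{aligned}
H&=2r+J_0,&\Gamma&=4-(1+\eta)(H+2r)&&\text{(onsite)},\\
H&=1+J_0,&\Gamma&=2-(1+\eta)(H+r)&&\text{(intersite)}.
\end{aligned}
$$

The estimates below show that $H>0$.

By (11), the half-line operator $K$ sends $\sqrt P$ to the sequence with entries $H\sqrt{P_0}$ at $n=0$ and $J_n\sqrt{P_n}$ at $n\ge1$. The entries of $K^{-1}$ are nonnegative. With $e_0$ the unit vector at $n=0$, it follows that

$$
0\le H\sqrt{P_0}\,K^{-1}e_0\le\sqrt P+j\omega K^{-1}\sqrt P
$$

componentwise. Pairing with $Ky$ and using $K\ge\omega$, we obtain

$$
H^2F_0^2\le(1+j)^2\,\Sigma\,\|Ky\|^2,\qquad \Sigma=\sum_{n\ge0}P_n .
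$$

By (12), $K\ge vP$ with $v=2r+\sigma_*(r)-1-2/\sigma_*(r)$. Hence $\omega\|F\|^2\le\|Ky\|^2/v$. Since $P\le2\omega$, also $\|Py\|^2\le2\|Ky\|^2/v$. Thus (15) is at least $(1-\Theta)\|Ky\|^2$, where

$$
\Theta=(1+j)^2\frac{\max(\Gamma,0)\,\Sigma}{H^2}+\eta\left(2\sqrt{\frac2v}+\frac2v\right)+\frac{(1+\eta)j}v. \tag{16}
$$

It remains to show that $\Theta\le0.9$.

On the bond $n=0$, put $e=1-r^2$ and $\beta=r^2A/B$. Equations (7)–(9) give $r^2B-A\le Ae^2/2$. Hence

$$
\beta\ge\frac{r^4}{1+e^2/2},\qquad P_0=\frac{B(1-\beta)}{re}. \tag{17}
$$

*Onsite profile.* Here $B=re$, so $P_0=1-\beta$. Since $P_{n+1}/P_n\le r_0r_1=1-e(1+\beta)$,

$$
\Sigma\le\frac{1-\beta}{e(1+\beta)}\le\frac{4-e}{4-4e+3e^2}\le\frac97 .
$$

The last step is the inequality $27e^2-29e+8\ge0$. Moreover,

$$
H=\frac1r+r-1+\frac{\beta(r+e)}r\ge\frac1r+r-1+r^3\,\frac{r+e}{1+e^2/2}.
$$

For $r\le\frac12$ we discard the last term. For $r\ge\frac12$ we use

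$$
r+e-(1+e^2/2)=\tfrac12(1-r)(r+r^2+r^3-1)\ge-\tfrac1{32},
$$

which gives $H\ge1/r+r-1+0.96r^3$. The tangent at $r=\frac23$ then yields $H\ge1.431+0.03r$. We also have $H+2r\ge2\sqrt3-1+0.12$ in this range. Together with Sec. 3.1, these estimates give the following table.

| range of $r$ | $\eta$ | $j$ | $v\ge$ | $H\ge$ | $H+2r\ge$ | $\Theta\le$ |
|---|---|---|---|---|---|---|
| $(0,1/2]$ | 0 | 0 | not needed | 1.5 | 2.5 | 0.86 |
| $[1/2,2/3]$ | 0 | 0 | not needed | 1.44 | 2.58 | 0.89 |
| $[2/3,3/4]$ | 0.054 | 0 | 1.17 | 1.45 | 2.78 | 0.89 |
| $[3/4,1)$ | 0.082 | 1/48 | 1.26 | 1.45 | 2.95 | 0.88 |

*Intersite profile.* We use the same $\eta$, $j$ and bounds on $v$. Now $B=r(1-r)$, and (17) gives $P_0\le2(1-r)$. Thus $\Sigma\le P_0/e\le2/(1+r)$. There are three cases.

- If $r\le\frac25$, then $J_0\ge D_0-P_0\ge\frac12$, so $\Theta\le\frac49$.
- If $\frac25\le r\le\frac23$, then $H\ge1$, so $\Theta\le2(1-r)/(1+r)\le\frac67$.
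- If $r\ge\frac23$, then $H\ge\frac{47}{48}$. The first term of (16) is below $0.47$, and the other two total less than $0.36$.

In every case $\Theta<0.9$. Since $\|Ky\|\ge\omega\|y\|$, this proves (14).

### 3.4 Continuation, and $L_+$ on antisymmetric sequences

We construct profiles by maximization on an invariant cone, as in [4]. To the usual conditions we add a monotonicity condition on the Fourier transform. Fourier positivity as a tool for linearized operators goes back to Albert [17].

Let $x_n=n$, $\varsigma=1$ in the onsite case, and $x_n=n+\frac12$, $\varsigma=-1$ in the intersite case. Define

$$
g(k)=\frac1{2\pi}\sum u_ne^{-ikx_n}\quad(|k|\le\pi),
$$

extend $g$ by zero, and put $G=g*g*g$. The transform of $u^3$ is

$$
G(k)+\varsigma\,[G(2\pi-k)+G(2\pi+k)]. \tag{18}
$$

Let $\mathcal C$ consist of the symmetric $u\in\ell^2$ for which $u_n$ on $n\ge0$ and $g$ on $[0,\pi]$ are nonnegative and nonincreasing. This closed convex cone contains the one-site or two-site configuration.

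The map $u\mapsto(\omega-\Delta)^{-1}u^3$ preserves $\mathcal C$. The conditions on $u_n$ are preserved because the kernel of $(\omega-\Delta)^{-1}$ is positive, even and decreasing. Its symbol is positive and decreasing on $[0,\pi]$, so it remains to examine (18).

The function $G$ is a superposition of convolutions of three indicators $1_{a_i}$ of intervals $[-a_i,a_i]$, with $a_1\le a_2\le a_3\le\pi$. For $k\ge\pi$, such a convolution has derivative $-(1_{a_1}*1_{a_2})(k-a_3)$. Hence $G$ is convex on $[\pi,\infty)$, as well as nonincreasing on $[0,\infty)$. For $\varsigma=-1$, it follows that (18) is nonincreasing on $[0,\pi]$, and it vanishes at $\pi$. For $\varsigma=1$, (18) is a convolution on the circle of even nonincreasing functions, and is again such a function.

Now maximize $\sum u_n^4$ on $\mathcal C\cap\{\langle(\omega-\Delta)u,u\rangle\le1\}$. A maximizer exists because $u_n^2=O(1/|n|)$ uniformly on this set. By convexity and the Cauchy–Schwarz inequality, the normalized map strictly increases the functional except at a fixed point. A multiple of the maximizer is therefore a profile in $\mathcal C$.

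We next identify this profile with the branch in [1]. By (14) and $\langle L_+u,u\rangle<0$, the operator $L_+$ is invertible on symmetric sequences. Every profile thus continues locally, uniquely and analytically in $\omega$. Nearby solutions are positive, since they are ground states of their own $L_-$. They are decreasing on any fixed range by continuity, and in the tail by convexity. So they are again profiles.

We have $\omega<u_0^2<c$ and $\sum_{n\ge0}Y_n\le c^2\sum A_n\le c^2$. Over a compact interval of positive $\omega$, the profiles therefore form a compact set in $\ell^6$, and by the equation also in $\ell^2$. Their number is consequently independent of $\omega$.

As $\omega\to\infty$, the bound $u_1^2\le1$ shows that $u/\sqrt\omega$ tends in $\ell^\infty$ to the anticontinuum configuration. The implicit function theorem gives uniqueness there. Hence each anticontinuum branch continues to all $\varepsilon$, contains every profile of its symmetry, and lies in $\mathcal C$.

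Finally, we apply $L_+$ in Fourier space to the odd function $kg(k)$. Since $3\,g*g*(kg)=kG$, Eq. (18) and the profile equation give

$$
L_+(kg)=2\pi\varsigma\,[G(2\pi-k)-G(2\pi+k)].
$$

The profile decays exponentially, so $g$ is analytic, and hence positive, on $(-\pi,\pi)$. Thus $G$ is strictly decreasing on $[\pi,3\pi]$, and the bracket is positive for $0<k<\pi$. For $\varsigma=-1$, the function $kg$ is a negative direction of $L_+$.

For $\varsigma=1$, let $V$ be the periodization of $g*g$. On odd functions, $L_+$ is multiplication by $\omega+4\sin^2(k/2)$ minus an integral operator on $(0,\pi)$ with kernel $3[V(k-k')-V(k+k')]\ge0$. If the bottom of its spectrum were nonpositive, it would be an eigenvalue with a nonnegative eigenfunction. Pairing this eigenfunction with $kg$ gives a contradiction. In summary, on antisymmetric sequences,

$$
\inf\operatorname{spec}L_+>0\ \ \text{(onsite)},\qquad \inf\operatorname{spec}L_+<0\ \ \text{(intersite)}. \tag{19}
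$$

## 4 Stability at arbitrary coupling

### 4.1 The critical damping

The symmetric and antisymmetric subspaces can be treated separately. If $\mathcal L_--2h$ is positive definite on one of them, then $M$ is similar there to

$$
(\mathcal L_--2h)^{1/2}\mathcal L_+(\mathcal L_--2h)^{1/2}.
$$

Its spectrum is then real, and its lowest point has the sign of $\inf\operatorname{spec}\mathcal L_+$.

This disposes of type II, by the argument known in the continuum [12, 13]. For type II the first factor is $\mathcal L_-+2h>0$, and $\langle\mathcal L_+U,U\rangle<0$. Both solitons of type II are therefore unstable for all $\varepsilon$ and $\alpha$.

Suppose instead that, in one of the subspaces, $\mathcal L_-z=\mu z$ with $\|z\|=1$ and $\delta=2h-\mu>0$. Suppose also that, with respect to $z$ and $z^\perp$,

$$
\mathcal L_--2h=\begin{pmatrix}-\delta&0\\0&N\end{pmatrix},\qquad
\mathcal L_+=\begin{pmatrix}-a&b^T\\b&C\end{pmatrix}, \tag{20}
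$$

with $a>0$ and $N,C$ positive definite. Then $M$ is similar to

$$
\begin{pmatrix}\delta a&-\sqrt\delta\,\tilde b^T\\ \sqrt\delta\,\tilde b&Q\end{pmatrix},\qquad \tilde b=N^{1/2}b,\quad Q=N^{1/2}CN^{1/2}.
$$

The symmetric part is positive definite, so $\operatorname{Re}\nu>0$ on the whole spectrum. The skew part has finite rank, so any nonreal spectrum consists of isolated eigenvalues.

This operator is self-adjoint for the indefinite form $\|x'\|^2-|x_0|^2$, where $x=(x_0,x')$. As in Pontryagin's theory, the form vanishes on the sum of the root subspaces with $\operatorname{Im}\nu>0$. That sum therefore has dimension at most one. So there is at most one nonreal pair $\nu,\bar\nu$, and it is simple.

Put $\alpha_c=|\operatorname{Im}\nu|/(2\sqrt{\operatorname{Re}\nu})$ if the pair exists, and $\alpha_c=0$ otherwise. Since $M$ does not contain $\alpha$, condition (5) holds on the subspace exactly when $\alpha>\alpha_c$.

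A unit eigenvector for a nonreal $\nu$ has $|x_0|^2=\|x'\|^2=\frac12$. It follows that

$$
\operatorname{Re}\nu=\tfrac12\delta a+\langle Qx',x'\rangle,\qquad
|\operatorname{Im}\nu|\le\sqrt{2\delta}\,|\langle\tilde b,x'\rangle|,\qquad
|\nu-\delta a|\le\sqrt\delta\,\|\tilde b\| .
$$

The Cauchy–Schwarz inequality now gives

$$
\alpha_c^2\le\min\left\{\frac\delta2\langle C^{-1}b,b\rangle,\ \frac{\langle Nb,b\rangle}{2a}\right\},\qquad
\alpha_c=0\ \text{ if }\ \inf\operatorname{spec}Q>\delta a+2\sqrt\delta\,\|\tilde b\|. \tag{21}
$$

By (13) and (14), this applies to the symmetric subspace of either soliton of type I. There

$$
z=U/\|U\|,\qquad \delta=2h,\qquad a=2\sum U^4\Big/\sum U^2 .
$$

From $\sum u^4=\omega\sum u^2+\sum P(\tau-2)$ and $\tau-2\le\omega$ we get $a\le4\Omega$. Next, $\langle L_-u^3,u^3\rangle=\sum P(X-Y)^2$, and (8) gives

$$
\frac{2P(X-Y)^2}{X^2+Y^2}=\frac{2P(\tau^2-4)}{\tau^2-2}\le8q(\tau-2)=8q(\omega-q)\le2\omega^2 .
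$$

Since $b$ is the projection of $-2U^3/\|U\|$ onto $z^\perp$, we obtain

$$
\langle Nb,b\rangle\le\langle\mathcal L_-b,b\rangle\le4\Omega^2a\le16\Omega^3 .
$$

By (13) and (14), $\langle C^{-1}b,b\rangle\le160\Omega$ and $Q\ge\Omega(\Omega-2h)/10$. Substitution in (21) yields

$$
\alpha_c^2\le\min\{160h\Omega,\ 2\Omega^2\},\qquad \alpha_c=0\ \text{ if }\ h\le\Lambda/15000. \tag{22}
$$

### 4.2 Onsite bright solitons

For the onsite soliton of type I, (13) and (19) show that the antisymmetric spectrum of $M$ is real and positive. Its stability is therefore decided by the symmetric threshold $\alpha_c$.

Suppose that $\alpha_c>0$. At $\alpha=\alpha_c$, the linearization has the simple pair $\lambda=\pm i\sqrt{\operatorname{Re}\nu}$. The rest of its spectrum is a compact subset of the open left half-plane. By (4),

$$
\operatorname{Re}\frac{d\lambda}{d\alpha}=-\frac{|\lambda|^2}{|\lambda|^2+\alpha^2}<0 .
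$$

Under these conditions, the Hopf theorem [18] provides a branch of nonconstant periodic solutions. We have proved the following.

**Result 1.** *For every $\varepsilon>0$ and $0<h<\Lambda$, there is a number $\alpha_c(\varepsilon,h)\ge0$, satisfying (22), with these properties.*

1. *The onsite soliton of type I is stable for $\alpha>\alpha_c$.*
2. *For $0<\alpha<\alpha_c$ it is unstable, and its unstable spectrum is one simple nonreal pair.*
3. *If $\alpha_c>0$, periodic solitons in $\ell^2$ bifurcate at $\alpha=\alpha_c$.*

*In particular, the soliton is stable for all $\varepsilon>0$ whenever $\alpha^2>160h(\Lambda+h)$. For any fixed $\Lambda$ and $\gamma$, this includes an interval $\alpha_0<\alpha<\gamma$ that does not depend on $\varepsilon$.*

The case $\alpha_c>0$ does occur. For $\Lambda=1$ and $h=\frac15$, we have $U_0^2=\frac65+2\varepsilon+O(\varepsilon^2)$ and $M=\frac{24}{25}+\varepsilon M_1+O(\varepsilon^2)$ in operator norm. The matrix $M_1$ agrees with $-2\Delta$, except that

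$$
(M_1)_{00}=\tfrac85,\qquad (M_1)_{0,\pm1}=-\tfrac45,\qquad (M_1)_{\pm1,0}=\tfrac85 .
$$

Let $41t^2-30t+25=0$. Then $p_0=-\frac54$, $p_n=t^{|n|}$ for $n\ne0$, is an eigenvector with eigenvalue $\frac85+\frac{32}{25}t$. The roots $t$ are nonreal and have $|t|<1$. This isolated nonreal eigenvalue persists, so $\alpha_c>0$ for all small $\varepsilon$.

### 4.3 Intersite bright solitons

For the intersite soliton of type I, let $\mu(\varepsilon)$ be the bottom of the antisymmetric spectrum of $\mathcal L_-$. On the half-line, the antisymmetric operator is the symmetric one plus $2\varepsilon e_0e_0^T$. Testing with $U$ and using (13), we find

$$
\frac{2\varepsilon\Omega}{2\varepsilon+\Omega}\le\mu<2\varepsilon. \tag{23}
$$

By the min–max principle, there is at most one antisymmetric eigenvalue below $\Omega$.

If $\mu>2h$, then (19) gives $M$ a negative eigenvalue. The soliton is then unstable for every $\alpha$.

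Now let $\varepsilon\le\Omega/3$, that is, $\omega\ge3$. We work on the half-line in the variables of Sec. 3, and a prime denotes restriction to $n\ge1$. We have

$$
r_0\le\tfrac14,\qquad u_n^2\le\tfrac14\ \ (n\ge1),\qquad \omega\le u_0^2\le\omega+1,\qquad \tfrac65\le\hat\mu:=\mu/\varepsilon<2 .
$$

Let $z>0$ be the unit eigenvector for $\hat\mu$, and put $t^2=3/(5\omega)$. For $n\ge1$,

$$
z_{n+1}+z_{n-1}\ge(\omega-\tfrac14)z_n\ge(t+1/t)z_n .
$$

The maximum principle gives $z_n\le t^nz_0$. Hence $\|z'\|^2\le3/(5\omega)\le\frac15$, and $\langle L_+z,z\rangle\le2-\frac85\omega<0$.

If $p\perp z$, then $p_0^2\le\|p'\|^2/4$, so

$$
\langle L_+p,p\rangle\ge-(2\omega+1)p_0^2+(\omega-\tfrac34)\|p'\|^2\ge\tfrac2{15}\omega\|p\|^2 .
$$

Thus (20) holds when $\mu<2h$. The projection of $L_+z$ onto $z^\perp$ is that of $2(u_0^2-u^2)z$, whose squared norm is at most $64\omega^2/45$. In the original variables, $\langle C^{-1}b,b\rangle\le32\Omega/3$. By (21), the antisymmetric threshold is at most $(32h\Omega/3)^{1/2}$.

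We next show that $\mu$ increases with $\varepsilon$ in this range. The derivative $w=\partial_\omega u$ solves $L_+w=-u$. Let $G$ be the inverse of the compression of $L_+$ to $n\ge1$. It has nonnegative entries and norm at most $\frac49$. Then

$$
w'=G(w_0e_1-u'),\qquad (2u_0^2-r_0+G_{11})w_0=u_0+(Gu')_1 .
$$

It follows that $w_0>0$ and $2u_0w_0\ge1-2/(9\omega)$. For $n\ge1$, since $\|u'\|^2\le\frac4{15}$, we have $2u_nw_n\ge-\frac89\|u'\|^2>-\frac14$. Therefore

$$
\omega\,\partial_\omega\hat\mu=\omega\sum(1-2u_nw_n)z_n^2\le\tfrac29+\tfrac34<1,\qquad
\frac{d\mu}{d\varepsilon}=\hat\mu-\omega\,\partial_\omega\hat\mu>\tfrac15. \tag{24}
$$

If $h\le\Lambda/4$, then $h\Omega/(\Lambda-h)\le\Omega/3$. By (23) and (24), the equation $\mu(\varepsilon)=2h$ then has exactly one root. We have obtained the following.

**Result 2.** *For every $0<h<\Lambda$, the intersite soliton of type I is unstable for all damping if $\varepsilon>h(\Lambda+h)/(\Lambda-h)$. It is stable if $\varepsilon\le\min(h,\Omega/3)$ and $\alpha^2>160h\Omega$.*

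*If $h\le\Lambda/4$, there is a single threshold $\varepsilon_*(h)$, independent of $\alpha$, with*

$$
h<\varepsilon_*\le h\,\frac{\Lambda+h}{\Lambda-h}.
$$

*For $\varepsilon<\varepsilon_*$, the soliton is stable whenever $\alpha^2>160h\Omega$. For $\varepsilon>\varepsilon_*$, it has a positive real eigenvalue for every $\alpha$.*

## 5 Nature of the pitchfork bifurcation and intersite types III and IV

We scale $\Lambda$ to $1$, take $h$ small, and relabel the two central sites as $0$ and $1$. Write $\phi=e^{i\theta_+}v+e^{i\theta_-}w$ with $v,w$ real. The stationary equation becomes

$$
(-\varepsilon\Delta+1+h-\rho)v=0,\qquad(-\varepsilon\Delta+1-h-\rho)w=0,\qquad \rho=v^2+w^2+2\kappa vw. \tag{25}
$$

At $\varepsilon=0$, type III has $v_0=\sqrt{1+h}$ and $w_1=\sqrt{1-h}$, with all other entries zero. Type IV is its mirror image.

### 5.1 Continuation from the anticontinuum limit to the branch point

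At distance $m$ along the tail attached to site $j\in\{0,1\}$, write $v=v_jf_m$ and $w=w_jg_m$, with $f_0=g_0=1$. We require $f$ and $g$ to satisfy the respective equations (25) for $m\ge1$.

For bounded $(v_j,w_j,\kappa)$ and small $(\varepsilon,h)$, the implicit function theorem gives unique small tails in $\ell^2$, analytic in these variables. Both $f_1$ and $g_1$ equal $\varepsilon(1+O(|\varepsilon|+|h|))$, and the remaining entries are $O(\varepsilon^2)$ in $\ell^2$. Put $I_j=\sum_{m\ge0}f_mg_m$. Summation by parts gives

$$
\varepsilon(g_1-f_1)=2h(I_j-1). \tag{26}
$$

With $t=\tan(\pi/4-\vartheta/2)$, we parametrize the central values by

$$
(v_0,v_1)=\mathcal R\cos\chi\,\frac{(1,t/s)}{\sqrt{1+t^2/s^2}},\qquad
(w_0,w_1)=\mathcal R\sin\chi\,\frac{(-ts,1)}{\sqrt{1+t^2s^2}} .
$$

By (26), the four central equations hold if

$$
\begin{gathered}
s^2=I_1/I_0,\qquad \varepsilon=h\sqrt{I_0I_1}\cos\vartheta,\\
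\rho_j=1+h+2\varepsilon-\varepsilon f_1^{(j)}-hI_j\big(1-(-1)^j\sin\vartheta\big),\qquad j=0,1.
\end{gathered} \tag{27}
$$

At $h=0$, the first two equations and the sum of the last two give $s=1$, $\varepsilon=0$ and $\mathcal R^2=2$, with nonsingular Jacobian. For small $h$ they therefore determine $(s,\varepsilon,\mathcal R)$ analytically, uniformly for $\chi\in\mathbb R$, $-1\le\vartheta\le\pi/2$ and $|\kappa|\le1$. The difference of the last two equations becomes

$$
\Phi:=2(\sin\vartheta\cos2\chi-\kappa\cos\vartheta\sin2\chi)+O(h)=0. \tag{28}
$$

The lattice reflection $(\chi,\vartheta)\mapsto(-\chi,-\vartheta)$ changes the sign of $\Phi$. The substitution $(\chi,\kappa)\mapsto(-\chi,-\kappa)$ leaves $\Phi$ unchanged. Both preserve $\varepsilon$. In particular, $\Phi$ vanishes for all $\chi$ when $\vartheta=\kappa=0$. The error in (28) and its $\chi$-derivative are therefore $O(h(|\vartheta|+|\kappa|))$.

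For $\kappa>0$, write $\kappa\cos\vartheta+i\sin\vartheta=\varrho e^{2i\chi_0}$ with $|\chi_0|\le\pi/4$. The main term of (28) is $2\varrho\sin2(\chi_0-\chi)$, and $\varrho\ge\max(\kappa,|\sin\vartheta|)$. Hence, for small $h$ and uniformly in $0<\kappa<1$, there is exactly one root $\chi(\vartheta)$ within $\pi/8$ of $\chi_0$, and it is simple.

This gives an analytic branch of solitons. At $\vartheta=\pi/2$ it is type III with $\varepsilon=0$. At $\vartheta=0$ we have $\chi=0$, and it is the intersite soliton of type I. There the sequence $(\dots,-g_1,-1,1,g_1,\dots)$ solves the second equation of (25). Thus $\mu=2h$ and $\varepsilon=\varepsilon_*$. Negative $\vartheta$ gives the mirror branch, type IV.

### 5.2 Direction of the bifurcation

Near $\chi=\vartheta=0$ we can instead solve (28) for $\vartheta(\chi)$, including at $\kappa=0$. The symmetries give

$$
\varepsilon=\varepsilon_*+hE(\kappa^2,h)\chi^2+O(\chi^4),
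$$

with $E$ analytic. At $h=0$ we have $\tan\vartheta=\kappa\tan2\chi$, so $E(\kappa^2,0)=-2\kappa^2$. The pitchfork is therefore subcritical at leading order. That order vanishes at $\kappa=0$, where the tails decide the direction.

At $\kappa=0$ we have $\vartheta=0$ and $I_0=I_1=I$, so

$$
\varepsilon=hI,\qquad \rho_1=1+h+\varepsilon-\varepsilon f_1 .
$$

The potential in the tail is $\rho_1f_m^2+w_1^2(g_m^2-f_m^2)$. By (26), $g_1^2-f_1^2=4h^3+O(h^4)$, while $g_m^2-f_m^2=O(h^4)$ for $m\ge2$.

Let a dot denote the derivative with respect to $w_1^2$ at zero. The differentiated tail equations have a linear part equal to the identity plus $O(h)$. They give, in $\ell^2$,

$$
\dot f,\ \dot g=4h^4e_1+O\big(h^5+|\dot\varepsilon|+h^3|\dot\rho_1|\big).
$$

We also have $\dot\varepsilon=h\dot I$, $\dot\rho_1=O(|\dot\varepsilon|+h|\dot f_1|)$ and $\dot I=\sum(\dot fg+f\dot g)$. Together these yield $\dot I=8h^5+O(h^6)$. Since $w_1^2=(1+O(h))\chi^2+O(\chi^4)$, we obtain

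$$
E(0,h)=8h^5+O(h^6),\qquad \frac{\partial E}{\partial(\kappa^2)}=-2+O(h).
$$

Thus $E$ changes sign exactly once on $0<\kappa<1$, at $\kappa=2h^{5/2}(1+O(h))$. Recall that $\alpha=h\kappa/\sqrt{1-\kappa^2}$.

### 5.3 Stability of types III and IV

At $\varepsilon=\varepsilon_*$, the symmetric spectrum of $M$ is real and positive by (22). On the antisymmetric subspace, (20) holds with $\delta=0$. There $M$ is block triangular, and its spectrum consists of a simple zero and the positive spectrum of $NC$. For every $\alpha>0$, the linearization therefore has a simple zero eigenvalue. The rest of its spectrum is a compact subset of the open left half-plane.

For small $\delta=2h-\mu$ of either sign, the Schur complement gives the critical eigenvalue of $M$ as

$$
\nu=\delta\big(a+\langle C^{-1}b,b\rangle\big)+O(\delta^2).
$$

By (4) and (24), the corresponding $\lambda$ crosses zero from left to right with nonzero speed as $\varepsilon$ increases.

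We can now apply the exchange of stability theorem [19]. At such a crossing, with $E\ne0$, the bifurcating solutions are stable if they lie on the side where the symmetric solution is unstable. They are unstable if they lie on the other side. Restoring $\Lambda$, we arrive at the following.

**Result 3.** *For all sufficiently small $h/\Lambda$ and every $\alpha>0$, the solitons of type III and IV continue from $\varepsilon=0$ to a pitchfork bifurcation of the intersite soliton of type I at $\varepsilon_*(h)$. There is a unique damping*

$$
\alpha_t=2\,\frac{h^{7/2}}{\Lambda^{5/2}}\,\big(1+O(h/\Lambda)\big)
$$

*at which the pitchfork changes direction.*

1. *For $\alpha>\alpha_t$ it is subcritical, and types III and IV are unstable near it.*
2. *For $0<\alpha<\alpha_t$ it is supercritical. Types III and IV then extend beyond $\varepsilon_*$ and are stable on the parts of their branches adjacent to the pitchfork.*

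The stable solitons in this result satisfy $\Lambda>\gamma>\alpha>0$, so they are counterexamples to the general conclusion of [1]. They arise from a term of order $h^6$ in $\varepsilon$, which a first-order expansion cannot detect. They do not contradict the computations made in [1] at $\gamma=0.5$.

## 6 Conclusion

We have proved that damping stabilizes the onsite soliton of type I at every coupling. At fixed $h$ there is a single threshold, which is bounded uniformly from the anticontinuum limit to the continuum limit and is a Hopf point whenever it is positive. For $h\le\Lambda/4$, damping stabilizes the intersite soliton of type I below one critical coupling and never above it. For weak driving and sufficiently weak damping, that soliton passes its stability to the asymmetric types III and IV.

The constants in (22) are conservative, and the stability interval they give is much narrower than the one computed in [1]. We have not determined the direction of the Hopf bifurcation. For $h>\Lambda/4$, the behaviour of the intersite soliton between the two bounds in Result 2 remains open.
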